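\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CM}{\mathcal M}
\newcommand{\CW}{\mathcal W}
\newcommand{\CF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sB}{\mathsf B}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\bGr}{\mathbf{Gr}}
\newcommand{\oGr}{\overline{\operatorname{Gr}}{}}
\newcommand{\oW}{\overline{\mathcal W}{}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\dw}{\dot w_0}

\begin{document}
\title[Scattering matrices and the affine Grassmannian]
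{Multiplication of scattering matrices and the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering matrices of euclidean $G$-monopoles of dominant charge form a
monoid, which acts on the generalized affine Grassmannian slices. We prove that
the affine Grassmannian is a covering of the classifying space of this monoid,
and that the homotopy quotients of the slices are the Schubert varieties. Both
statements hold in $\BA^1$-homotopy theory, and come from a theorem on
$G$-bundles over a curve of any genus. As an application, we find the homotopy
type of the Coulomb branch of a framed Dynkin quiver gauge theory in the limit
of large rank.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Scattering matrices}
Let $G$ be a complex semisimple group, with a Cartan torus $T$ and opposite
maximal unipotent subgroups $U,U_-$. To a coweight $\mu$ one attaches the scheme
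$$\CW_\mu=U_1[[z^{-1}]]\,T_1[[z^{-1}]]\,z^\mu\,U_{-,1}[[z^{-1}]]
\subset G((z^{-1})).$$
For simply-laced $G$, it is shown in~\cite{fkprw} that $\CW_\mu$ is the
classical limit of the shifted Yangian $Y_\mu$, and the multiplication
morphisms $\CW_{\mu_1}\times\CW_{\mu_2}\to\CW_{\mu_1+\mu_2}$ are studied there
as the counterpart of the coproducts of shifted Yangians. See~\cite{kllpw} for
recent progress on this relation. When $\mu_1,\mu_2$ are antidominant, the
multiplication is the product in $G((z^{-1}))$, and so it is associative.

For a dominant coweight $\lambda$, the generalized slice of~\cite{bfn} is
$\oW^\lambda_\mu=\CW_\mu\cap\overline{G[z]z^\lambda G[z]}$. In simply-laced
types it is the Coulomb branch of a quiver gauge theory. For $\lambda=0$ it is
an open zastava space, whose points are the scattering matrices of monopoles.
Taking the unions over all antidominant $\mu$, we obtain a monoid and a space
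with an action of this monoid:
$$\CM=\bigsqcup_\mu\oW^0_\mu,\qquad \oW^\lambda=\bigsqcup_\mu\oW^\lambda_\mu .$$

\subsection{Recovering the affine Grassmannian}
Slices are affine varieties, and they are local models for the Schubert
varieties $\oGr^\lambda$ in the affine Grassmannian $\Gr$. We show that the
slices \emph{together with their multiplication} determine the global topology
as well.

Write $\sB(Y,\CM)$ for the homotopy quotient (bar construction) of a right
$\CM$-space $Y$. The monoid $\CM$ acts on the coroot lattice $Q$ through the
degree $\mu$. We prove that there are equivalences
\begin{equation}\label{E:intro1}
\sB(\oW^\lambda,\CM)\simeq\oGr^\lambda,\qquad \sB(Q,\CM)\simeq\Gr^0 ,
\end{equation}
where $\Gr^0$ is the neutral component (Theorem~\ref{T:schubert}). They hold in
the $\BA^1$-homotopy category, and hence also for the spaces of complex points.
The second one says that $\Gr^0$ is the universal cover of the classifying space
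of $\CM$. Moreover, convolution diagrams are the derived products of slices over
$\CM$, and the convolution morphism is induced by the multiplication of slices
(Theorem~\ref{T:convolution}). In particular, the irreducible representations of
the Langlands dual group are cohomology groups of cobar complexes built from
slices (Corollary~\ref{C:satake}).

All of this follows from Theorem~\ref{T:main}, in which $\BP^1$ is replaced by an
arbitrary smooth projective curve, and $\oGr^\lambda$ by a family of $G$-bundles
on it. The main tool is the local Lax matrix of the Toda lattice, placed in a
principal $SL(2)$.

\subsection{Slices of large rank}
Let $\rho$ be the half-sum of the positive coroots. Right multiplication by this
Lax matrix embeds $\oW^\lambda_\mu$ into $\oW^\lambda_{\mu-2\rho}$. In
Theorem~\ref{T:stable} we find the limit: for the complex topology,
\begin{equation}\label{E:intro2}
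\operatorname*{hocolim}_{n\to\infty}\ \oW^\lambda_{\mu-2n\rho}\ \simeq\
\operatorname{hofib}\big(\oGr^\lambda\hookrightarrow\Gr\big).
\end{equation}
For example, the Coulomb branches of $U(n)$ with $N$ flavors converge, as
$n\to\infty$, to a space with the rational cohomology of the sphere $S^{2N+1}$.

\subsection{Earlier work}
For $\lambda=0$, the right hand side of~\eqref{E:intro2} is a component of the
double loop space of the flag variety. In this case~\eqref{E:intro2} is a form of
the theorem of Segal~\cite{segal} for $SL(2)$, and of Boyer, Hurtubise, Mann and
Milgram~\cite{bhmm} in general, with algebraic stabilization maps. These authors
also give a range of stability. Our method gives none.

For $SL(2)$, the monoid $\CM$ is Cazanave's monoid of pointed rational
functions~\cite{cazanave}. He proved that the group completion of its monoid of
naive homotopy classes is the group of motivic homotopy classes of pointed
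self-maps of $\BP^1$. Bachmann~\cite{bachmann} identified $\Gr$ with the
$\mathbb G_m$-loop space of $G$. The idea that a category of holomorphic spheres
should have a loop space as its classifying space is due to Cohen, Jones and
Segal~\cite{cjs}. Krylov and Perunov~\cite{kp} used the multiplication morphisms
to produce open charts in convolution diagrams. Two ingredients of our proof
adapt familiar arguments: the contraction of a directed poset, and the clearing
of denominators in a conjugate of a unipotent matrix, as in~\cite{suslin}.

Our results concern the classical multiplication only. We do not prove a
quantum analogue of~\eqref{E:intro1}.

\section{The monoid of scattering matrices}

\subsection{Notation}\label{SS:notation}
Let $\Lambda\supset Q$ be the cocharacter lattice of $T$ and the coroot lattice.
Let $\Lambda^-\supset Q^-$ be their submonoids of antidominant elements. Note
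that $-2\rho\in Q^-$.

Fix a smooth connected projective curve $C$, a point $\infty\in C$, and a formal
coordinate $z^{-1}$ at this point. Set $X=C\setminus\{\infty\}$. For any
commutative $\BC$-algebra $R$ we consider the groups
$$LG(R)=G\big(R((z^{-1}))\big),\qquad\Gamma(R)=G(R\otimes\BC[X])\subset LG(R),$$
and the congruence subgroups
$K_N(R)=\operatorname{Ker}\big(G(R[[z^{-1}]])\to G(R[[z^{-1}]]/z^{-N})\big)$,
$N\geq1$. We write $K=K_1$, and we denote by $U_1,T_1,U_{-,1}$ the intersections
of $K$ with the loop groups of $U,T,U_-$. We often omit $R$. In the basic example
$X=\BA^1$ we have $\Gamma=G[z]$.

We use two standard facts. First, multiplication
$U_1\times T_1\times U_{-,1}\to K$ is bijective. Second, for any $g\in LG(R)$ and
any $N$, we have $gK_{N'}g^{-1}\subset K_N$ for $N'\gg0$, as one sees in a
faithful representation.

The functor $\CW_\mu=U_1T_1z^\mu U_{-,1}$ is an affine scheme of infinite type.
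Substituting $z/s$ for $z$ in the three factors $U_1,T_1,U_{-,1}$, with
$s\in\BA^1$, we contract $\CW_\mu$ to the point $z^\mu$.

\begin{Lem}\label{L:product}
For $\mu,\nu\in\Lambda^-$ we have $\CW_\mu=Kz^\mu K$ and
$\CW_\mu\CW_\nu\subset\CW_{\mu+\nu}$.
\end{Lem}

\begin{proof}
By antidominance, $z^\mu U_1z^{-\mu}\subset U_1$ and
$z^{-\nu}U_{-,1}z^\nu\subset U_{-,1}$. Hence
$z^\mu Kz^\nu\subset\CW_{\mu+\nu}$. It follows that
$Kz^\mu K=U_1z^\mu K\subset\CW_\mu$, and the opposite inclusion is clear.
Finally, $\CW_\mu\CW_\nu\subset K\CW_{\mu+\nu}K=\CW_{\mu+\nu}$.
\end{proof}

\subsection{The monoid}
We set
$$\CM_\mu=\CW_\mu\cap\Gamma,\qquad\CM=\bigsqcup_{\mu\in Q^-}\CM_\mu,\qquad
\CW^c=\bigsqcup_{\mu\in c\cap\Lambda^-}\CW_\mu\quad(c\in\Lambda/Q).$$
Disjoint unions are taken in the category of functors, so that every $R$-point
has a single degree $\mu$. By Lemma~\ref{L:product}, $\CM$ is a monoid, and it
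acts on $\CW^c$ on both sides. An element $g\in\CM_\mu$ defines a map
$x\mapsto g(x)B_-$ from $C$ to the flag variety $G/B_-$, where $B_-=TU_-$. This
map takes $\infty$ to $B_-$.

\subsection{The Lax matrix}\label{SS:lax}
Fix a principal homomorphism $\varphi\colon SL(2)\to G$ taking
$\operatorname{diag}(s,s^{-1})$ to $s^{2\rho}\in T$. Set
$$x(s)=\varphi\begin{pmatrix}1&s\\0&1\end{pmatrix}\in U,\quad
y(s)=\varphi\begin{pmatrix}1&0\\s&1\end{pmatrix}\in U_-,\quad
\dw=\varphi\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Then $\dw$ represents the longest element of the Weyl group, and $\dw^2$ is
central. The Lax matrix is
\begin{equation}\label{E:lax}
L(s)=\varphi\begin{pmatrix}0&1\\-1&s\end{pmatrix}=y(s)\,\dw
=x(s^{-1})\,s^{-2\rho}\,y(-s^{-1}),
\end{equation}
where the last expression makes sense for invertible $s$.

Choose a rational function $\zeta$ on $C$ with expansion $z(1+O(z^{-1}))$ at
$\infty$. Choose also $f\in\BC[X]$ with expansion $z^d(1+O(z^{-1}))$, $d\geq1$,
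which vanishes at all the zeros and poles of $\zeta$ on $X$. Put
$A=\BC[X][f^{-1}]$, so that $\zeta\in A^\times$. For $X=\BA^1$ we take
$\zeta=f=z$. By~\eqref{E:lax},
\begin{equation}\label{E:laxM}
L(f^n)\in\CM_{-2nd\rho}\qquad(n\geq1).
\end{equation}
In a faithful representation of $G$, the matrix $y(s)-1$ is a polynomial in $s$
without constant term. Therefore, for any $h\in G(R\otimes A)$,
\begin{equation}\label{E:clear}
h\,y(f^n)\,h^{-1}\in\Gamma(R)\qquad\text{for }n\gg0 .
\end{equation}

\begin{Lem}\label{L:approx}
Let $\mu\in\Lambda^-$, $h\in\CW_\mu(R)$ and $N\geq1$. There exists
$h'\in\CW_\mu(R)\cap G(R\otimes A)$ such that $h\in K_Nh'$.
\end{Lem}

\begin{proof}
Suppose first that $\mu=0$, that is, $h\in K$. We have
$K_j/K_{j+1}\cong\fg\otimes R$, where $\fg$ is the Lie algebra of $G$. Since
$\fg$ is spanned by nilpotent elements, this quotient is generated by the
elements $\exp(r\zeta^{-j}e)\in G(R\otimes A)$ with $r\in R$ and $e\in\fg$
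nilpotent. The claim follows by induction on $N$.

In general, write $h=k_1\zeta^\mu k_2$ with $k_1,k_2\in K$. Approximate $k_1$
modulo $K_N$, and $k_2$ modulo $K_{N'}$, where
$\zeta^\mu K_{N'}\zeta^{-\mu}\subset K_N$.
\end{proof}

The next proposition is the key step. It is essential for us that it holds over
an arbitrary ring, without any localization.

\begin{Prop}\label{P:key}
Let $b=\tau z^\lambda v$, where $\tau\in T(R[[z^{-1}]])$, $\lambda\in\Lambda$ and
$v\in U_-(R((z^{-1})))$. Then
$$b\,\dw\cdot\CW^c(R)\subset\CW^{c+\lambda}(R)\cdot\Gamma(R).$$
\end{Prop}

\begin{proof}
Let $h\in\CW_\mu(R)$ with $\mu\in c\cap\Lambda^-$. Choose $N$ such that
$bK_Nb^{-1}\subset K$, and let $h'$ be as in Lemma~\ref{L:approx}. Then
$\dw h=\epsilon\,\dw h'$ for some $\epsilon\in K_N$. By~\eqref{E:clear}, for
$n\gg0$ the element
$$\gamma=(\dw h')^{-1}\,y(f^n)\,(\dw h')$$
belongs to $\Gamma(R)$. We have $\dw h\gamma=\epsilon L(f^n)h'$. Substituting the
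last expression in~\eqref{E:lax}, we get
$$b\,\dw h\gamma=\big[b\,\epsilon\,x(f^{-n})\,b^{-1}\big]\cdot
\tau z^\lambda f^{-2n\rho}\cdot
\big[f^{2n\rho}\,v\,f^{-2n\rho}\,y(-f^{-n})\big]\cdot h' .$$
The first bracket lies in $K$ as soon as $nd\geq N$. Conjugation by $f^{2n\rho}$
multiplies the coordinate of $v$ along a negative root $-\alpha$ by
$f^{-2n\langle\rho,\alpha\rangle}$. So the second bracket lies in $K$ for
$n\gg0$. Also, $\nu=\lambda-2nd\rho$ is antidominant for $n\gg0$.

Let $\tau_0\in T(R)$ be the constant term of $\tau$. It normalizes $K$ and
belongs to $\Gamma(R)$. The middle factor lies in $\tau_0z^\nu T_1$. By
Lemma~\ref{L:product}, $b\,\dw h\gamma\,\tau_0^{-1}\in\CW_{\nu+\mu}(R)$, and
$\nu+\mu\in c+\lambda$.
\end{proof}

For $c\in\Lambda/Q$, let $E^c(R)\subset LG(R)$ be the set of all finite products
of elements of $U(R((z^{-1})))$, $U_-(R((z^{-1})))$, $T(R[[z^{-1}]])$ and of
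elements $z^{\lambda_i}$, in which the sum of the $\lambda_i$ lies in $c$.

\begin{Cor}\label{C:elementary}
We have $E^c(R)\,\Gamma(R)=\CW^c(R)\,\Gamma(R)$ for any $R$.
\end{Cor}

\begin{proof}
Clearly $\CW^c\subset E^c$. For the converse, write an element $b$ as in
Proposition~\ref{P:key} in the form $(b\dw^{-2})\dw\cdot\dw$. Applying the
proposition twice, we get $b\,\CW^c\Gamma\subset\CW^{c+\lambda}\Gamma$. By the
same proposition, $\CW^c\Gamma$ is stable under $\dw$ and
$\dw^{-1}=\dw^{-2}\dw$. Hence it is stable under
$U(R((z^{-1})))=\dw U_-(R((z^{-1})))\dw^{-1}$. It remains to note that
$1\in\CW^0$.
\end{proof}

The connected components $LG^c$ of $LG$ are indexed by $c\in\Lambda/Q$, and
$E^c\subset LG^c$.

\begin{Prop}\label{P:local}
Let $R$ be of finite type and $g\in LG^c(R)$. Then $g\in\CW^c\,\Gamma$ locally
for the Nisnevich topology of $\Spec R$.
\end{Prop}

\begin{proof}
Fix a point of $\Spec R$ with residue field $\kappa$, and let $\bar g$ be the
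value of $g$ at this point. The group $G(\kappa((z^{-1})))$ is generated by the
points of $U,U_-$ and $T$, so $\bar g\in E^c(\kappa)$. Write $\bar g$ as a product
of elements of root subgroups and of the torus, and truncate all the Laurent
series which occur. If we truncate far enough, the product changes by an element
of $K(\kappa)$ on the right. The new product involves finitely many elements of
$\kappa$. So, after shrinking $\Spec R$, it lifts to an element $e\in E^c(R)$.
Replacing $g$ by $e^{-1}g$ and using Corollary~\ref{C:elementary}, we are reduced
to the following claim: if $\bar g\in K(\kappa)$, then $g\in E^0\Gamma$ over a
Nisnevich neighbourhood of our point.

Let $\Bun$ be the stack of $G$-bundles on $C$ with a trivialization of the fiber
at $\infty$. It is a smooth algebraic stack with affine diagonal. The
Beauville--Laszlo gluing~\cite{bl} gives a morphism $\pi\colon LG\to\Bun$. The
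objects $\pi(g)$ and $\pi(g')$ are isomorphic over $R$ if and only if
$g\in K(R)\,g'\,\Gamma(R)$. The tangent space to $\Bun$ at $\pi(1)$ is the finite
dimensional space
$$\fg((z^{-1}))\big/\big(z^{-1}\fg[[z^{-1}]]+\fg\otimes\BC[X]\big).$$
Choose vectors $z^{n_1}e_1,\ldots,z^{n_s}e_s$ spanning it, with $e_j\in\fg$
nilpotent, and put
$$a(r_1,\ldots,r_s)=\prod_j\exp(r_jz^{n_j}e_j).$$
Each $e_j$ is conjugate under $G(\BC)\subset E^0(\BC)$ into the Lie algebra of
$U$, so $a\in E^0(\BC[\BA^s])$. The morphism $\pi\circ a\colon\BA^s\to\Bun$ is
smooth at the origin. Therefore the scheme $\Spec R\times_{\Bun}\BA^s$ has a
$\kappa$-point above our point at which it is smooth over $\Spec R$. So it has a
section over a Nisnevich neighbourhood. Over this neighbourhood
$g\in K\,a(r)\,\Gamma\subset E^0\Gamma$.
\end{proof}

\section{The bar construction}

\subsection{Motivic equivalences}\label{SS:motivic}
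From now on we restrict all functors to affine $\BC$-schemes of finite type, and
call them presheaves. Let $S$ be a presheaf of sets. A \emph{motivic equivalence
over $S$} is a morphism of simplicial presheaves over $S$ which becomes invertible
in the Bousfield localization at the Nisnevich covering sieves of $V$ and at the
projections $V\times\BA^1\to V$, for all affine $V$ over $S$. If $S$ is a point,
we speak of a \emph{motivic equivalence}. We need the following standard
properties; cf.~\cite[\S2.3]{mv}.

(a) Motivic equivalences are stable under homotopy colimits and under products
with any presheaf. A motivic equivalence over $S$ remains one over $S'$ for any
$S\to S'$. A morphism of presheaves of sets which becomes an isomorphism after
sheafification is a motivic equivalence over its target.

(b) A morphism $Y\to S$ is a motivic equivalence over $S$ if
$Y\times_SV\to V$ is a motivic equivalence over $V$ for every affine $V\to S$.
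Indeed, $Y\to S$ is the homotopy colimit of these morphisms.

(c) Let $Y$ be a simplicial presheaf on $R$-algebras. Let
$\operatorname{Sing}Y(R')$ be the diagonal of the bisimplicial set
$Y(R'[\Delta^\bullet])$, where $\Delta^\bullet$ is the algebraic cosimplicial
simplex. The functor $\operatorname{Sing}$ takes $\BA^1$-homotopies to
homotopies. If $\operatorname{Sing}Y(R')$ is weakly contractible for all $R'$,
then $Y\to\Spec R$ is a motivic equivalence over $\Spec R$.

(d) A motivic equivalence restricts on smooth schemes to an $\BA^1$-weak
equivalence of Morel and Voevodsky. The functor of complex points extends to
simplicial presheaves so as to preserve homotopy colimits. It takes motivic
equivalences to weak homotopy equivalences, because $\BC$ is contractible and a
space is the homotopy colimit of the \v Cech nerve of any cover by local
homeomorphisms~\cite{di}.

\subsection{The thick Grassmannian}
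Let $\bGr$ be the Nisnevich sheafification of $LG/\Gamma$, and let $\bGr^c$ be the
sheaf image of $LG^c$. The sheaf $\bGr$ classifies the $G$-bundles on $C$ which
are trivialized on the formal neighbourhood of $\infty$ and which, locally on the
base, are trivial over $X$. For an element of $LG(R)$, membership in $\Gamma(R)$
amounts to linear equations on the coefficients of its matrix entries, so it can
be tested locally. Thus $g,g'\in LG(R)$ have the same image in $\bGr(R)$ if and
only if $g'\in g\,\Gamma(R)$.

For a presheaf $Y$ with a right action of $\CM$, let $\sB(Y,\CM)$ be the nerve of
the category with objects $y\in Y$ and an arrow $y\to ym$ for each $m\in\CM$. Its
presheaf of $p$-simplices is $Y\times\CM^p$. If $\CM$ acts on $Y'$ on the left, we
also have the two-sided bar construction $\sB(Y,\CM,Y')$, with $p$-simplices
$Y\times\CM^p\times Y'$.

Fix $c\in\Lambda/Q$ and a nonempty subset $\Xi\subset c\cap\Lambda^-$ such that
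$\Xi+Q^-\subset\Xi$. Put $\CW_\Xi=\bigsqcup_{\mu\in\Xi}\CW_\mu$. The projection
$\CW_\Xi\to\bGr^c$ is invariant under the right action of $\CM$.

\begin{Thm}\label{T:main}
For any presheaf of sets $S$ and any morphism $S\to\bGr^c$, the projection
$$\sB(\CW_\Xi\times_{\bGr}S,\ \CM)\longrightarrow S$$
is a motivic equivalence over $S$.
\end{Thm}

\begin{proof}
\emph{Step 1: reduction to a single coset.}
Let $S'\subset S$ consist of the sections whose image in $\bGr$ lifts to
$\CW_\Xi$. For any $\mu\in c$ we have $\mu-2nd\rho\in\Xi$ for $n\gg0$.
By~\eqref{E:laxM}, a section which lifts to $\CW^c$ therefore lifts to $\CW_\Xi$.
So $S'$ and $S$ have the same sheafification, by Proposition~\ref{P:local}. The
bar constructions for $S'$ and $S$ coincide. By~\ref{SS:motivic}(a,b), we may
assume that $S=\Spec R$ and that $S\to\bGr$ is given by some $g\in\CW_\Xi(R)$.

We work with presheaves on $R$-algebras. For $w\in\CW_\mu$ and $w'\in\CW_{\mu'}$,
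write $w\preceq w'$ if $\mu'-\mu\in Q^-$ and $w^{-1}w'\in\CW_{\mu'-\mu}$. This is
a preorder by Lemma~\ref{L:product}. The fiber product in the theorem is
$$P=\bigsqcup_{\mu\in\Xi}P_\mu,\qquad P_\mu=\CW_\mu\cap g\,\Gamma .$$
For $w,w'\in P$ we have $w\preceq w'$ if and only if $w'=wm$ for some $m\in\CM$,
and then $m$ is unique. So $\sB:=\sB(P,\CM)$ is the nerve of $(P,\preceq)$.

For a finite subset $I\subset\Xi$, let $\sB_I\subset\sB$ be the nerve of
$\bigsqcup_{\mu\in I}P_\mu$. Then $\sB$ is the filtered union of the $\sB_I$, and
it has the vertex $g$. By~\ref{SS:motivic}(c), it suffices to prove that
$\operatorname{Sing}\sB_I(R')\to\operatorname{Sing}\sB(R')$ is null-homotopic for
all $I$ and $R'$.

\emph{Step 2: adding an upper bound in $\CW$.}
Choose $\nu\in\Xi$ such that $\nu-\mu\in Q^-$ for all $\mu\in I$. Let
$\widetilde\sB$ be the simplicial presheaf whose $p$-simplices are the chains
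$$w_0\preceq\dots\preceq w_p\preceq w,\qquad w_i\in P_{\mu_i},\ \ \mu_i\in I,\ \
w\in\CW_\nu .$$
The faces and degeneracies act on the $w_i$ and keep $w$. Note that $w$ is not
required to lie in $g\,\Gamma$. Forgetting $w$, we get a morphism
$q\colon\widetilde\sB\to\sB_I$. Use $w_p^{-1}w$ as a coordinate. Then in each
simplicial degree $q$ is a disjoint union of trivial bundles with the fibers
$\CW_{\nu-\mu_p}$, which are $\BA^1$-contractible. So $\operatorname{Sing}q$ is a
weak equivalence for every $R'$.

\emph{Step 3: returning to the coset.}
Let $\widetilde R=R\otimes\BC[\CW_\nu]$, and let
$\mathbf w\in\CW_\nu(\widetilde R)$ be the universal point. Then
$\mathbf w^{-1}g\in E^0(\widetilde R)$. By Corollary~\ref{C:elementary}, there are
$\gamma\in\Gamma(\widetilde R)$ and $\eta\in Q^-$ such that
$\mathbf w^{-1}g\gamma\in\CW_\eta(\widetilde R)$. In other words, $g\gamma$ is a
morphism
$$\sigma\colon\CW_\nu\to P_{\nu+\eta}\qquad\text{such that}\qquad
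w\preceq\sigma(w)\ \text{ for all }w .$$

Now $\widetilde\sB$ is the nerve of the preordered set of pairs $(w_0,w)$, where
pairs with different $w$ are incomparable. This set has two monotone maps to
$P$, namely $(w_0,w)\mapsto w_0$ and $(w_0,w)\mapsto\sigma(w)$. Since
$w_0\preceq\sigma(w)$, the corresponding morphisms $\widetilde\sB\to\sB$ are
simplicially homotopic. The first one is $q$ followed by the inclusion
$\sB_I\subset\sB$. The second one factors through $\CW_\nu$, and
$\operatorname{Sing}\CW_\nu(R')$ is contractible. Together with Step~2, this shows
that $\operatorname{Sing}\sB_I(R')\to\operatorname{Sing}\sB(R')$ is
null-homotopic.
\end{proof}

\begin{Cor}\label{C:classifying}
The following morphisms are motivic equivalences:
\begin{equation}\label{E:zigzag}
\bGr^c\longleftarrow\sB(\CW_\Xi,\CM)\longrightarrow\sB(\Xi,\CM)
\longrightarrow\sB(c,\CM).
\end{equation}
Here $\CM$ acts on the sets $\Xi\subset c$ through the degree.
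\end{Cor}

\begin{proof}
For the first morphism, apply Theorem~\ref{T:main} to $S=\bGr^c$. The second one
is an equivalence in each simplicial degree, since each $\CW_\mu$ is
$\BA^1$-contractible. Applying these two facts to $\Xi$ and to $\Xi-2\rho$, we see
that the inclusion $\sB(\Xi-2\rho,\CM)\subset\sB(\Xi,\CM)$ is an equivalence. By
translation, so are all the inclusions
$\sB(\Xi+2n\rho,\CM)\subset\sB(\Xi+2(n+1)\rho,\CM)$. The union of these simplicial
presheaves is $\sB(c,\CM)$.
\end{proof}

\begin{Rem}
The $\BA^1$-homotopies cannot be dispensed with. For $G=SL(2)$ and $X=\BA^1$, the
expansion into continued fractions shows that $\CM(\BC)$ is a free monoid;
cf.~\cite{cazanave}. So with the discrete topology its classifying space is a
wedge of circles.
\end{Rem}

\section{Schubert varieties and convolution}

In the rest of the paper $X=\BA^1$ and $\Gamma=G[z]$.

\subsection{Slices}\label{SS:slices}
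The affine Grassmannian $\Gr$ is the sheaf quotient
$G[z^{\pm1}]/G[z]\subset\bGr$. We denote its connected components by $\Gr^c$. For
a dominant coweight $\lambda$, the preimage of the Schubert variety $\oGr^\lambda$
in $\CW_\mu$ is the generalized slice $\oW^\lambda_\mu$, an affine variety;
see~\cite[2(ii), 2(xi)]{bfn} and~\cite{mw}. In particular, for $\mu\in Q^-$, the
variety $\CM_\mu=\oW^0_\mu$ is an open zastava space, that is, the space of based
maps of a fixed degree from $\BP^1$ to the flag variety. It is nonempty and
connected~\cite{fm}, and $\CM_0$ is a point. We put
$$\oW^\lambda=\bigsqcup_{\mu\in(\lambda+Q)\cap\Lambda^-}\oW^\lambda_\mu .$$
The monoid $\CM$ acts on $\oW^\lambda$ on both sides.

\begin{Lem}\label{L:thin}
The inclusion $\Gr^c\subset\bGr^c$ is a motivic equivalence.
\end{Lem}

\begin{proof}
The affine Grassmannian $LG/G[[z^{-1}]]$ at $\infty$ is covered by the translates
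of its big cell by elements of $G(\BC[z^{\pm1}])$, and the big cell lifts to
$G[z]$. Hence $G[z^{\pm1}]$ and $LG$ are locally trivial torsors over the same
sheaf $LG/K$. Their structure groups are $G[z^{-1}]\cap K$ and $K$. Both groups
are contracted by the substitution $z\mapsto z/s$. By~\ref{SS:motivic}(a,b), the
inclusion $G[z^{\pm1}]\cap LG^c\subset LG^c$ is a motivic equivalence. It remains
to take the homotopy quotients by the free action of the connected group $G[z]$.
\end{proof}

\begin{Thm}\label{T:schubert}
{\rm(a)} For any dominant coweight $\lambda$, the projection
$\sB(\oW^\lambda,\CM)\to\oGr^\lambda$ is a motivic equivalence over
$\oGr^\lambda$.

{\rm(b)} The affine Grassmannian $\Gr^0$ is motivically equivalent to
$\sB(Q,\CM)$. On complex points, it is weakly equivalent to the universal cover of
the classifying space of the topological monoid $\CM(\BC)$.
\end{Thm}

\begin{proof}
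Part (a) is Theorem~\ref{T:main} for $S=\oGr^\lambda$ and
$\Xi=(\lambda+Q)\cap\Lambda^-$. The first claim of (b) follows from
Corollary~\ref{C:classifying} and Lemma~\ref{L:thin}. For the second one, note
that $\sB(Q,\CM)\to\sB(pt,\CM)$ is a covering with the deck group $Q$, and that
$\Gr^0$ is simply connected.
\end{proof}

Let $G^\vee$ be the Langlands dual group, and let $V_\lambda$ be its irreducible
representation with highest weight $\lambda$.

\begin{Cor}\label{C:satake}
Let $\CF$ be a constructible complex on $\oGr^\lambda$. The cohomology of the
simplicial space $\sB(\oW^\lambda,\CM)$ with coefficients in the pullback of $\CF$
is $H^\bullet(\oGr^\lambda,\CF)$. In particular, for $\CF=\operatorname{IC}^\lambda$
the total cohomology of the cobar complex
$$R\Gamma(\oW^\lambda,\CF)\to R\Gamma(\oW^\lambda\times\CM,\CF)\to
R\Gamma(\oW^\lambda\times\CM\times\CM,\CF)\to\cdots$$
is $V_\lambda$.
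\end{Cor}

\begin{proof}
The functor $V\mapsto R\Gamma(V(\BC),\CF)$ on affine schemes over $\oGr^\lambda$
is $\BA^1$-invariant and satisfies \'etale descent. So it inverts the motivic
equivalences over $\oGr^\lambda$. The last claim follows by the geometric Satake
correspondence~\cite{mivi}.
\end{proof}

\subsection{Convolution}
Let $\lambda_1,\ldots,\lambda_n$ be dominant coweights with sum $\lambda$. Let
$\mathcal G_i\subset LG$ be the preimage of $\oGr^{\lambda_i}$. The convolution
diagram is
$$\oGr^{\lambda_1,\ldots,\lambda_n}=\mathcal G_1\times^\Gamma\dots\times^\Gamma
\mathcal G_n/\Gamma ,$$
and the product in $LG$ defines the convolution morphism from it to
$\oGr^\lambda$. Using the left action of $\CM$ on the slices, we define
inductively
$$\sB^{\lambda_n}=\sB(\oW^{\lambda_n},\CM),\qquad
\sB^{\lambda_1,\ldots,\lambda_n}=
\sB(\oW^{\lambda_1},\CM,\sB^{\lambda_2,\ldots,\lambda_n}),$$
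where we pass to the diagonal of the bisimplicial object. Multiplying the first
$n$ slice factors together with all the factors of $\CM$ between them, we get a
morphism $\sB^{\lambda_1,\ldots,\lambda_n}\to\sB^\lambda$.

\begin{Thm}\label{T:convolution}
There is a commutative diagram
$$\begin{CD}
\sB^{\lambda_1,\ldots,\lambda_n}@>{\rm multiplication}>>\sB^\lambda\\
@VVV @VVV\\
\oGr^{\lambda_1,\ldots,\lambda_n}@>{\rm convolution}>>\oGr^\lambda
\end{CD}$$
whose vertical arrows are motivic equivalences, equivariant for the left action of
$\CM$.
\end{Thm}

\begin{proof}
For $n=1$ this is Theorem~\ref{T:schubert}(a). For $n>1$ put
$Y=\oGr^{\lambda_2,\ldots,\lambda_n}$ and $S=\mathcal G_1\times^\Gamma Y$. By
induction and~\ref{SS:motivic}(a), we have an equivalence
$\sB^{\lambda_1,\ldots,\lambda_n}\to\sB(\oW^{\lambda_1},\CM,Y)$. Map
$\sB(\oW^{\lambda_1},\CM,Y)$ to $S$ by
$(w,m_1,\ldots,m_p,y)\mapsto[wm_1\cdots m_p,y]$. The composition is the left
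vertical arrow, and the diagram commutes by construction.

Let $c=\lambda_1+Q$, and map $S$ to $\bGr^c$ by the first projection. Then
$\CW^c\times_{\bGr}S=\oW^{\lambda_1}\times Y$, with the action
$(w,y)m=(wm,m^{-1}y)$. The substitution of $m_1\cdots m_py$ for $y$ identifies
$\sB(\oW^{\lambda_1},\CM,Y)$ with the bar construction for this action. We
conclude by Theorem~\ref{T:main}.
\end{proof}

\begin{Rem}
The equivalences~\eqref{E:zigzag} are equivariant for $T\times\BC^\times$, where
$\BC^\times$ acts on $\bGr$ by loop rotations. Namely, $(t,s)$ takes
$w\in\CW_\mu$ to $t\,w(sz)s^{-\mu}t^{-1}$, and takes an arrow
$m\colon\mu\to\mu'$ to $ts^\mu m(sz)s^{-\mu'}t^{-1}$. These are the twisted loop
rotations of~\cite[Section~5]{fkprw}. Hence
$$H^\bullet_{T\times\BC^\times}\big(\sB(Q,\CM)\big)\cong
H^\bullet_{T\times\BC^\times}(\Gr^0).$$
For simply connected $G$, the right hand side is dual, as a module over
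$H^\bullet_{T\times\BC^\times}(pt)$, to the quantum Toda lattice of $G^\vee$ with
the scalars extended to this ring~\cite[Theorem~3]{bf}.
\end{Rem}

\section{Stabilization}

In this section all varieties are considered with their complex topology. Since
$\CM_0$ is a point, the degeneracies in our bar constructions are inclusions of
unions of connected components. So their geometric realizations are homotopy
colimits.

\subsection{Transposition}
Put $m=L(z)\in\CM_{-2\rho}$. For a right $\CM$-space $Y$, let $Y_\infty$ be the
mapping telescope of the right multiplication by $m$. We have
$\pi_0(\CM_\infty)=Q$, and $\CM$ acts on $\CM_\infty$ on the left.

Define $\iota(g)=\dw^{-1}g^{-1}\dw$. Since $\dw^2$ is central, $\iota$ is an
anti-involution of $LG$. It preserves $K$ and $\Gamma$, and takes $z^\mu$ to
$z^{\mu^*}$, where $\mu^*=-w_0\mu$. So $\iota(\CW_\mu)=\CW_{\mu^*}$ and
$\iota(\CM_\mu)=\CM_{\mu^*}$ for $\mu\in Q^-$.

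\begin{Lem}\label{L:null}
Let $\mu\in Q^-$. For $n\gg0$ the map
$$\CM_\mu\to\CM_{\mu+\mu^*-2n\rho},\qquad g\mapsto g\,L(z^n)\,\iota(g),$$
is homotopic to a constant map.
\end{Lem}

\begin{proof}
Let $g\in\CM_\mu(R)$ be the universal point, where $R=\BC[\CM_\mu]$. Write
$g=k_1z^\mu k_2$ with $k_1,k_2\in K(R)$. If $z^{-\mu}K_Nz^\mu\subset K$, we are
free to change $k_1$ modulo $K_N$, adjusting $k_2$. So by Lemma~\ref{L:approx} we
may assume that $k_1\in G(R[z^{\pm1}])$. Then the same holds for $k_2$, and both
are polynomial in $z^{-1}$. For $s\in\BC$ put
$$h_s=k_1(z/s)\,z^\mu\,k_2(z/s).$$
This is a point of $\CW_\mu\cap G[z^{\pm1}]$ over $R[s]$, with $h_1=g$ and
$h_0=z^\mu$. Consider
$$h_s\,L(z^n)\,\iota(h_s)=h_s\,y(z^n)\,h_s^{-1}\,\dw .$$
The left hand side lies in $\CW_{\mu+\mu^*-2n\rho}$ by Lemma~\ref{L:product}. For
$n\gg0$ the right hand side lies in $\Gamma(R[s])$ by~\eqref{E:clear}. This is the
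required homotopy.
\end{proof}

\begin{Prop}\label{P:invertible}
Every element of $\CM$ acts on $\CM_\infty$ by a weak homotopy equivalence.
\end{Prop}

\begin{proof}
Each $\CM_\mu$ is nonempty and connected. So for any $a\in\CM$ there are
$a'\in\CM$ and $N$ such that $aa'$ and $a'a$ are joined by paths to $m^N$. Hence it
suffices to treat the left multiplication by $m$. It is bijective on $\pi_0$.

Let $j\geq1$ and $\alpha\in\pi_j(\CM_\mu,g)$. We write $a\alpha$ and $\alpha a$ for
the images of $\alpha$ under the left and right multiplication by $a\in\CM$. Call
$\alpha$ \emph{stably trivial} if $\alpha m^N$ is trivial for some $N$. By the
previous paragraph, $\alpha a$ is stably trivial if and only if $\alpha$ is. Put
$l=L(z^n)$ with $n\gg0$. Applying Lemma~\ref{L:null} to $\mu$ and to $\mu^*$, we
obtain
\begin{equation}\label{E:relations}
\alpha\,l\,\iota(g)=\big(g\,l\,\iota(\alpha)\big)^{-1},\qquad
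\iota(\alpha)\,l\,g=\big(\iota(g)\,l\,\alpha\big)^{-1},
\end{equation}
where the inverses are taken in the homotopy groups.

\emph{Injectivity.} Suppose that $m\alpha$ is stably trivial. The point
$\iota(g)l$ is joined by a path to a point of the form $am$, so
$\iota(g)\,l\,\alpha$ is stably trivial. By the second relation
in~\eqref{E:relations}, so is $\iota(\alpha)$. By the first relation, so is
$\alpha$.

\emph{Surjectivity.} Let $g_1\in\CM$. Any element of $\pi_j(\CM_\infty,mg_1)$ is
represented by a class $\alpha$ based at $g=mg_1m^k$ for some $k$. Choose $a'$
such that $a=l\,\iota(g)\,a'$ is joined to some $m^N$ by a path $\omega$. Then
$\alpha m^N$ is obtained from $\alpha a$ by moving the base point along the path
$g\omega$. By the first relation in~\eqref{E:relations},
$\alpha a=\big(g\,l\,\iota(\alpha)\,a'\big)^{-1}$. Since $g\in m\CM$, both this
class and the path $g\omega$ are images under the left multiplication by $m$.
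Hence so is $\alpha m^N$, which represents the given element.
\end{proof}

\begin{Thm}\label{T:stable}
Let $\lambda$ be a dominant coweight, let $c=\lambda+Q$, and let
$\mu\in c\cap\Lambda^-$. The homotopy colimit of the sequence
$$\oW^\lambda_\mu\xrightarrow{\ \cdot L(z)\ }\oW^\lambda_{\mu-2\rho}
\xrightarrow{\ \cdot L(z)\ }\oW^\lambda_{\mu-4\rho}\longrightarrow\cdots$$
is weakly equivalent to the homotopy fiber of the inclusion
$\oGr^\lambda\subset\Gr^c$.
\end{Thm}

\begin{proof}
We use the following standard fact~\cite[Proposition~1.6]{segal74}. If $\CM$ acts
on a space $F$ by weak equivalences, then for any right $\CM$-space $Y$ the fibers
$F$ of $\sB(Y,\CM,F)\to\sB(Y,\CM)$ over the vertices are weakly equivalent to the
homotopy fibers. By Proposition~\ref{P:invertible}, this applies to
$F=\CM_\infty$. The equivalence $\sB(Y,\CM,\CM)\to Y$ commutes with the right
multiplication by $m$, so $\sB(Y,\CM,\CM_\infty)\simeq Y_\infty$.

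Let $\Xi=c\cap\Lambda^-$. Applying the above to the degree map
$\oW^\lambda\to\Xi$, we get a homotopy cartesian square
$$\begin{CD}
(\oW^\lambda)_\infty@>>>\Xi_\infty\\
@VVV @VVV\\
\sB(\oW^\lambda,\CM)@>>>\sB(\Xi,\CM).
\end{CD}$$
The space $\Xi_\infty$ is equivalent to the discrete set $c$. The part of
$(\oW^\lambda)_\infty$ lying over $\mu$ is the homotopy colimit in the theorem. So
this colimit is the homotopy fiber of the bottom arrow. The bottom arrow factors
through $\sB(\CW^c,\CM)$. By Theorem~\ref{T:schubert}(a) and
Corollary~\ref{C:classifying}, it is equivalent to the inclusion
$\oGr^\lambda\subset\bGr^c$. We conclude by Lemma~\ref{L:thin}.
\end{proof}

\subsection{Example}
Let $G=PGL(2)$, and let $\lambda$ be $N$ times the fundamental coweight. Then
$\oW^\lambda_{\lambda-2n\rho}$ is the Coulomb branch of $U(n)$ with $N$ flavors.
We have $H^\bullet(\Gr^c,\BQ)=\BQ[u]$ with $\deg u=2$, and
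$H^\bullet(\oGr^\lambda,\BQ)=\BQ[u]/(u^{N+1})$. So the limit in
Theorem~\ref{T:stable} has the rational cohomology of the circle bundle over
$\oGr^\lambda$ with Euler class $u$, that is, of $S^{2N+1}$.

\end{document}
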